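\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathsf s}
\renewcommand{\t}{\mathsf t}
\newcommand{\m}{\mathsf m}
\newcommand{\un}{\mathsf 1}
\newcommand{\bG}{\mathbb G}
\newcommand{\bA}{\mathbb A}
\newcommand{\M}{\mathbb M}
\newcommand{\W}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\g}{\mathfrak g}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Mult}{\mathrm{Mult}}
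\newcommand{\IM}{\mathrm{IM}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\VE}{\mathrm{VE}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\Pair}{\mathrm{Pair}}
\newcommand{\Gd}{\mathrm{Gd}}

\begin{document}

\title{Multiplicative tensors on arbitrary Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bursztyn and Drummond proved that multiplicative tensors on a source 1-connected Lie groupoid correspond to IM tensors on its Lie algebroid. We determine the kernel and the image of this Lie functor for every Lie groupoid. In the source-connected case we give a condition at generic points which implies bijectivity, and which is also necessary for compact groupoids and proper actions. In all degrees, we prove a van Est theorem for tensors whose range exceeds the connectivity of the source fibers by a local invariant of the Lie algebroid, and we show that this range is optimal in each Morita class.
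\end{abstract}

\maketitle

\section{Introduction}

Symplectic groupoids, Poisson groupoids and holomorphic Lie groupoids all carry a tensor field compatible with the multiplication. Their infinitesimal versions are Poisson structures, Lie bialgebroids and holomorphic Lie algebroids \cite{LSX,MX}. Bursztyn and Drummond \cite[Thm.~3.19]{BD} brought these correspondences, together with those for differential forms \cite{AC,BC} and multivector fields \cite{ILX}, under one theorem: on a \emph{source 1-connected} Lie groupoid, differentiation is a bijection from multiplicative $(q,p)$-tensors to IM $(q,p)$-tensors.

There are related theories for forms with values in VB-groupoids \cite{DE}, for connections \cite{PSV}, for local groupoids \cite{CMS} and for Morita equivalences \cite{Ro}. Their global integration results also assume 1-connected source fibers. The van Est theorem of Crainic \cite{Cr}, and its refinements by Arias Abad--Crainic \cite{AC} and Cabrera--Drummond \cite{CD}, let one ask only that all source fibers be connected with vanishing first real cohomology. This still excludes torus actions and many holonomy groupoids. Passing to the source 1-connected cover is not always a remedy, since it can destroy properness and the Hausdorff property.

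In this paper we remove the hypothesis on the source fibers. We show that the failure of the correspondence is governed by the \emph{local} cohomology of the Lie algebroid in the given tensor type. For functions, this cohomology always contains the constants. For tensors it often vanishes in low degrees, and each degree of vanishing replaces one degree of connectivity.

\medskip
\noindent{\bf Main results.}
Let $\G\toto M$ be a Lie groupoid with Lie algebroid $A$ and anchor $\rho$, and fix $p,q\geq0$. We write
$$\Lie:\Mult(\G)\to\IM(A)$$
for the map taking a multiplicative section of $\wedge^pT^*\G\otimes\wedge^qT\G$ to its infinitesimal components $(D,l,r)$. Each local section $\Phi$ of $\wedge^pT^*M\otimes\wedge^qA$ defines a local IM tensor $d\Phi$, and we let $\I$ be the sheaf of solutions of $d\Phi=0$. The groupoid acts on $\I$, and also on germs of IM tensors modulo those of the form $d\Phi$. Let $\IM(A)^\G$ consist of the IM tensors which are invariant in this sense. Let $Z^1(\G,\I)$ and $\Ext(\G,\I)$ be the groups of continuous cocycles and of extensions with coefficients in $\I$, taken with its sheaf topology.

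For $x\in M$, let $G_x$ be the isotropy group, $\g_x$ its Lie algebra and $\nu_x=T_xM/\rho(A_x)$. We set
\begin{equation}\label{eq:O}
O_x=\Hom_{G_x}\big(H_1(\s^{-1}(x);\R),\ \wedge^p\nu_x^*\otimes\wedge^q\g_x\big).
\end{equation}

\begin{theorem}\label{thm:intro1}
For every Lie groupoid $\G$ there is an exact sequence
$$0\to Z^1(\G,\I)\to\Mult(\G)\xrightarrow{\ \Lie\ }\IM(A)^\G\to\Ext(\G,\I),$$
whose last map is onto if $\G$ is proper. If $\G$ is source connected and $O_x=0$ for a dense set of points $x$, then $\Lie:\Mult(\G)\to\IM(A)$ is bijective. For source-connected proper groupoids with locally trivial source map, this condition on $O_x$ is also necessary.
\end{theorem}

In particular, the conclusion of \cite[Thm.~3.19]{BD} holds on \emph{every} source-connected integration of $A$ as soon as $p$ exceeds the generic codimension of the orbits, or $q$ exceeds the generic dimension of the isotropy. For instance, if a Poisson structure has generic corank at most one, then all source-connected integrations of its cotangent algebroid are symplectic groupoids.

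Multiplicative and IM tensors are the 1-cocycles of two complexes, which are related by a van Est map. We define the \emph{depth} $\mu$ of $A$ as the first degree in which the infinitesimal complex fails to be locally exact.

\begin{theorem}\label{thm:intro2}
Let $n\geq-1$, and let $\G$ be a Hausdorff Lie groupoid whose source fibers have no reduced real homology in degrees $\leq n$. The van Est map for $(q,p)$-tensors is bijective in degrees $\leq n+\mu$ and injective in degree $n+\mu+1$. If $\mu<\infty$, it fails to be surjective in degree $n+\mu+1$ for some Morita equivalent groupoid satisfying the same hypotheses.
\end{theorem}

When the orbits have constant codimension $c$ and the isotropy has constant dimension $k$, we show that $\mu\geq(p-c)_++(q-k)_+$, where $a_+=\max(a,0)$. There is a similar bound in the singular case (Prop.~\ref{prop:depth}). The range of bijectivity given by \cite{AC,CD,Cr} is $\leq n$.

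We follow \cite{BD} in viewing tensors as functions on a larger groupoid $\bG$, and \cite{CD} in selecting cochains by homogeneity. Our main tool is the double complex of an LA-groupoid, in the sense of Mehta \cite{Me}, which we use to recover groupoid cohomology from algebroid cohomology by descent. For Lie groups, a descent formulation of van Est's theorem is given by Nariman \cite{Na}; sheaf methods for van Est maps appear in the work of Lackman \cite{La}. That a cocycle integrates when all its periods vanish is due to Crainic \cite[Cor.~2]{Cr}. What we add on this point is that the periods of an IM tensor lie in $O_x$ and are determined by their generic values, and that nonzero periods do occur in the proper case. For the descent of symplectic forms in particular situations, see \cite{dHL,GL}.

Section~\ref{sec:prelim} sets up the double complex. The results are stated in detail in Section~\ref{sec:main} and proven in Section~\ref{sec:proofs}. Section~\ref{sec:appl} treats symplectic, Poisson and holomorphic groupoids. The appendix contains the sheaf theory that we need.

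\tableofcontents

\section{Preliminaries}\label{sec:prelim}

This section recalls the description of multiplicative tensors as cocycles and proves two lemmas on which the rest of the paper depends.

The source, target, unit and multiplication maps of $\G$ are $\s,\t,\un,\m$, and $P_x=\s^{-1}(x)$. The manifolds $M$ and $P_x$ are Hausdorff, but $\G$ need not be. Proper groupoids are Hausdorff by definition. Homology has real coefficients. A nonempty space is \emph{$n$-acyclic} if its reduced homology vanishes in degrees $\leq n$, and $\G$ is \emph{source $n$-acyclic} if all the $P_x$ are. This is no condition for $n=-1$, and it means source connected for $n=0$. A point of $M$ is \emph{regular} if $\rho$ has constant rank near it. The regular points form an open, dense, $\G$-invariant set.

\subsection{Tensorial cochains}\label{subsec:cochains}

As in \cite{BD}, consider the Lie groupoid
$$\bG=(\oplus^pT\G)\oplus(\oplus^qT^*\G)\ \toto\ \M=(\oplus^pTM)\oplus(\oplus^qA^*),$$
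with Lie algebroid $\bA\to\M$. Its structure maps are denoted by the same letters as those of $\G$. For $w\in\M_x$, the source fiber $\s^{-1}(w)$ is an affine bundle over $P_x$.

Let $\Sigma$ be the group generated by the positive rescalings of each summand, the permutations of the tangent summands and the permutations of the cotangent summands. It acts on $\bG$ by automorphisms. Let $\epsilon:\Sigma\to\R^\times$ be the product of the scaling factors and the signs of the permutations. We call a cochain $\omega$ \emph{tensorial} if $h^*\omega=\epsilon(h)\omega$ for all $h\in\Sigma$.

A smooth function on a vector space which is positively homogeneous of degree one is linear. Hence tensorial functions on $\bG$ are the same as $(q,p)$-tensors on $\G$, and tensorial functions on $\M$ are the same as sections of
$$E=\wedge^pT^*M\otimes\wedge^qA.$$
We make these identifications throughout. A tensor $\tau$ on $\G$ is \emph{multiplicative} if $\tau:\bG\to\R$ is a groupoid morphism.

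For $V\subset M$ open, let $\W^j(V)$ be the space of tensorial sections of $\wedge^j\bA^*$ over $\M|_V$. With the differential $d$ of $\bA$, this gives a complex of sheaves $\W^\bullet$ on $M$. We denote its cohomology sheaves by $\cH^j$, and the cohomology of $\W^\bullet(M)$ by $H^\bullet_{q,p}(A)$.

We use the following facts from \cite[Sec.~4]{BD}. Neither involves connectivity.

\begin{itemize}
\item[(F1)] Sections $a\in\Gamma(A)$ and $\alpha\in\Omega^1(M)$ define a linear section $\widehat a$ of $\bA$, and core sections $\mathcal Ba_{(i)}$, $\mathcal B\alpha_{(j)}$ for $1\leq i\leq p$, $1\leq j\leq q$. When $a$ and $\alpha$ run through local frames, these form a local frame of $\bA$. Core sections commute, and they are killed by the Lie algebroid morphism $\bA\to A$. Their anchors are the vertical lifts of $\rho(a)$ and $\rho^*\alpha$ in the corresponding summand of $\M$.
\item[(F2)] IM $(q,p)$-tensors $(D,l,r)$ are the same as closed elements $\theta\in\W^1(M)$, by means of
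$$\theta(\widehat a)=D(a),\qquad\theta(\mathcal Ba_{(1)})=l(a),\qquad\theta(\mathcal B\alpha_{(1)})=r(\alpha).$$
The infinitesimal components of a multiplicative tensor $\tau$ correspond to the derivative $\Lie(\tau)$ of the morphism $\tau:\bG\to\R$. For $\Phi\in\Gamma(E)$, the components of $d\Phi$ are
\begin{equation}\label{eq:dPhi}
D(a)=a\cdot\Phi,\qquad l(a)=i_{\rho(a)}\Phi,\qquad r(\alpha)=i_{\rho^*\alpha}\Phi,
\end{equation}
where $a\cdot(\beta\otimes\mathfrak X)=\mathcal L_{\rho(a)}\beta\otimes\mathfrak X+\beta\otimes[a,\mathfrak X]$.
\end{itemize}

\subsection{The van Est map}

Let $\G^{(k)}$ be the manifold of strings $x_0\to\cdots\to x_k$ of arrows, with vertex maps $v_i:\G^{(k)}\to M$. Thus $v_0=\s$ and $v_1=\t$ for $k=1$. Points of $\G^{(2)}$ are written as pairs $(g,h)$ with $\s(g)=\t(h)$. The nerve $\bG^{(k)}$ is a vector bundle over $\G^{(k)}$. The tensorial functions on $\bG^{(\bullet)}$ form a complex with differential $\delta=\sum_i(-1)^i\partial_i^*$, where $\partial_i$ omits the $i$-th vertex. We denote its cohomology by $H^\bullet_{q,p}(\G)$. Its 1-cocycles are the multiplicative tensors.

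For any Lie groupoid, the van Est map $\VE$ sends normalized groupoid cochains to Lie algebroid cochains; see \cite{Cr} and \cite[Sec.~2.4]{CD}. With a suitable sign in each degree, it is a chain map, equal to the identity in degree $0$ and to differentiation in degree $1$. It is natural with respect to morphisms of Lie groupoids. These are the only properties that we use. By naturality it preserves tensorial cochains. Since normalized cochains compute the same cohomology, we obtain
$$\VE:H^\bullet_{q,p}(\G)\to H^\bullet_{q,p}(A).$$

\subsection{Lie algebroids over the nerve}

Let $\bG^{[k]}\toto\bG^{(k)}$ be the Lie groupoid of functors $[k]\to\bG$ and natural transformations between them. An arrow out of the string $w_0\to\cdots\to w_k$ is a tuple $(b_0,\dots,b_k)$ of arrows of $\bG$ with $\s(b_i)=w_i$. Its target is obtained by replacing each $h_i:w_{i-1}\to w_i$ with $b_ih_ib_{i-1}^{-1}$. The Lie algebroid $\bA^{[k]}$ of $\bG^{[k]}$ has fibers $\bA_{w_0}\oplus\cdots\oplus\bA_{w_k}$. Each simplicial operator lifts to a $\Sigma$-equivariant morphism of these Lie algebroids, which omits or repeats summands. Pull-backs by simplicial operators always refer to these lifts.

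Let $\W_k^j$ be the sheaf on $\G^{(k)}$ of tensorial sections of $\wedge^j(\bA^{[k]})^*$, so that $\W_0^j=\W^j$. The spaces $W^{k,j}=\W_k^j(\G^{(k)})$ form a double complex with commuting differentials $\delta$ and $d$. Its row $j=0$ computes $H_{q,p}(\G)$, and its column $k=0$ computes $H_{q,p}(A)$.

\begin{lemma}\label{lem:poincare}
For $0\leq i\leq k$, the map $v_i^*:v_i^{-1}\W^\bullet\to\W_k^\bullet$ induces isomorphisms of cohomology sheaves.
\end{lemma}

\begin{proof}
Each point of $\G^{(k)}$ has a basis of neighborhoods $U\cong V\times\R^e$, with $V$ a ball, in which $v_i$ is the first projection. The vertex maps $(T\G)^{(k)}\to v_i^*TM$ and $(T^*\G)^{(k)}\to v_i^*A^*$ are surjective bundle maps. Split them over $U$ and trivialize their kernels. This gives $\bG^{(k)}|_U\cong\M|_V\times Z$ for a vector space $Z$. The action of $\Sigma$ is diagonal, and it is linear on $Z$.

An arrow of $\bG^{[k]}$ is the same as a pair of strings together with an arrow $b_i$ between their $i$-th vertices. So over $U$ we have $\bG^{[k]}\cong\bG|_V\times\Pair(Z)$ and $\bA^{[k]}\cong\bA|_V\times TZ$. The homotopy operator of the Poincar\'e lemma for the radial contraction of $Z$ commutes with $\Sigma$. Therefore $v_i^*:\W^\bullet(V)\to\W_k^\bullet(U)$ is a homotopy equivalence.
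\end{proof}

\begin{lemma}\label{lem:rows}
For $j>0$, the complex $0\to W^{0,j}\xrightarrow{\delta}W^{1,j}\xrightarrow{\delta}\cdots$ is exact.
\end{lemma}

\begin{proof}
For $0\leq i\leq k$, let $\eta_i:\bA^{[k]}\to\bA^{[k+1]}$ be the vector bundle map covering the $i$-th degeneracy given by
$$\eta_i(a_0,\dots,a_k)=(a_0,\dots,a_i,0,\dots,0).$$
These maps are $\Sigma$-equivariant. They form a simplicial homotopy between the identity of $\bA^{[\bullet]}$ and its fiberwise zero map. Hence $\sum_i(-1)^i\eta_i^*$ is a chain homotopy between the identity of $W^{\bullet,j}$ and the pull-back by the zero map. The latter vanishes for $j>0$.
\end{proof}

\section{Obstructions to integration}\label{sec:main}

We now introduce the objects that measure the failure of the Lie functor to be bijective, and then state our theorems.

\subsection{Invariant tensors and extensions}

By Lemma~\ref{lem:poincare}, an arrow $g:x\to y$ defines an isomorphism of stalks $\cH^j_x\to\cH^j_y$, $\kappa\mapsto g\kappa$, through the condition
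\begin{equation}\label{eq:action}
\t^*(g\kappa)=\s^*\kappa\qquad\text{in }\cH^j(\W_1^\bullet)_g.
\end{equation}
Pulling back to $\G^{(2)}$ shows that this is an action. It is continuous because it comes from an isomorphism $\s^{-1}\cH^j\cong\t^{-1}\cH^j$. So each $\cH^j$ is a $\G$-sheaf.

\begin{definition}
The sheaf of \emph{invariant tensors} is $\I=\cH^0$. We denote by $\IM(A)^\G$ the space of IM tensors $\theta$ for which the section $[\theta]$ of $\cH^1$ is $\G$-invariant. The \emph{depth} of $A$ in type $(q,p)$ is
$$\mu=\inf\{j:\cH^j\neq0\}\in\{0,1,\dots,\infty\}.$$
\end{definition}

Let $Z^1(\G,\I)$ be the space of sections $z$ of $\t^{-1}\I$ such that $z(gh)=z(g)+gz(h)$. An \emph{extension} of $\G$ by $\I$ is a $\t^{-1}\I$-torsor $\cP$ on $\G$, with a continuous associative product $\cP_g\times\cP_h\to\cP_{gh}$ satisfying
\begin{equation}\label{eq:ext}
(u+\Phi)(u'+\Phi')=uu'+\Phi+g\Phi'.
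\end{equation}
Isomorphism classes of extensions form an abelian group $\Ext(\G,\I)$ under the Baer sum. The class of $\cP$ is zero if and only if $\cP$ has a \emph{splitting}, that is, a continuous section which preserves products.

By \eqref{eq:dPhi}, the value at $x$ of an invariant tensor lies in
$$N_x=\wedge^p\nu_x^*\otimes\wedge^q\g_x\ \subset\ E_x.$$
The normal and adjoint representations define an action of $\G$ on the spaces $N_x$. For $g:x\to y$ it is characterized by
\begin{equation}\label{eq:N}
(g\Phi)(\t(\tilde g))=\Phi(\s(\tilde g)),\qquad\Phi\in N_x,\quad\tilde g\in\bG_g.
\end{equation}
Indeed, $g$ takes the class of $T\s(U)$ to that of $T\t(U)$ for $U\in T_g\G$. Also, the left translate of $a\in\g_x$ by $g$ is the right translate of $\mathrm{Ad}_ga$, so $\langle\s(\xi),a\rangle=\langle\t(\xi),\mathrm{Ad}_ga\rangle$ for $\xi\in T_g^*\G$.

\subsection{Periods}

By right translation, an IM tensor $\theta$ defines a closed 1-form $\overrightarrow\theta$ on each source fiber of $\bG$. For $w\in\M_x$, a class $\gamma\in H_1(P_x)$ has a unique lift $\tilde\gamma\in H_1(\s^{-1}(w))$. The \emph{period} of $\theta$ along $\gamma$ is the function on $\M_x$ given by
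$$\Per_x(\theta)(\gamma):\ w\longmapsto\int_{\tilde\gamma}\overrightarrow\theta.$$
We let $g\in G_x$ act on $H_1(P_x)$ by $\gamma\mapsto\gamma g^{-1}$. The space \eqref{eq:O} is then $O_x=\Hom_{G_x}(H_1(P_x),N_x)$.

\subsection{Statements and examples}

Our first theorem makes no assumption on $\G$.

\begin{theorem}\label{thm:general}
For any Lie groupoid $\G$, the map $\Lie$ takes values in $\IM(A)^\G$, and there is an exact sequence
$$0\to Z^1(\G,\I)\to\Mult(\G)\xrightarrow{\ \Lie\ }\IM(A)^\G\xrightarrow{\ \ob\ }\Ext(\G,\I).$$
If $\G$ is proper, then $\ob$ is surjective.
\end{theorem}

When the source fibers are connected, the obstruction can be read off at generic points.

\begin{theorem}\label{thm:connected}
Let $\G$ be source connected.
\begin{itemize}
\item[(a)] The map $\Lie$ is injective, and $\IM(A)^\G=\IM(A)$.
\item[(b)] For every IM tensor $\theta$ and every $x$, we have $\Per_x(\theta)\in O_x$. Moreover, $\theta$ is in the image of $\Lie$ if and only if $\Per_x(\theta)=0$ for a dense set of points $x$.
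\item[(c)] If $O_x=0$ for a dense set of points, then $\Lie$ is bijective. The converse holds if $\G$ is proper and $\s$ is a locally trivial fibration.
\end{itemize}
\end{theorem}

The converse in (c) applies to compact groupoids, by Ehresmann's theorem, and to proper actions.

\begin{example}
Let a connected Lie group $K$ act properly on a connected manifold $M$, with principal isotropy group $H$ and principal orbits of codimension $c$. Then $P_x=K$. At a principal point with isotropy $H$, this group acts trivially on $\nu_x$, so $O_x=H^1(K)\otimes\wedge^p\R^c\otimes(\wedge^q\mathfrak h)^H$. Therefore $\Lie$ is bijective for $K\ltimes M$ if and only if
$$H^1(K;\R)=0,\qquad\text{or}\quad p>c,\qquad\text{or}\quad(\wedge^q\mathfrak h)^H=0.$$
\end{example}

\begin{example}
Neither hypothesis of the converse can be dropped, even for $p=q=0$. For the quotient of the Heisenberg group by a central copy of $\mathbb Z$ we have $O_x=\R$. Yet every character of the Lie algebra kills the center, and so integrates.

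For a proper example, let $\psi:C\to[0,1]$ be the Cantor function on the Cantor set. Let $M=\R^3\setminus\{(c,0,\psi(c)):c\in C\}$, and let $\G=M\times_\R M$ be the groupoid of pairs of points at the same height. Then $O_x\neq0$ at all heights in $[0,1]$. At a dyadic height in $(0,1)$, the fiber is a plane with two punctures. A small circle around the left puncture bounds when it is moved slightly up, and one around the right puncture bounds when it is moved slightly down. By continuity, all periods vanish at these heights. So $\Lie$ is bijective by (b).
\end{example}

We turn to higher degrees. For a $\G$-sheaf $\F$, we denote by $H^\bullet(\G;\F)$ the sheaf cohomology of the nerve, and by $H^\bullet(\G,M;\F)$ its version relative to $M$; see Appendix~\ref{app}.

\begin{theorem}\label{thm:vanest}
Let $\G$ be source $n$-acyclic, with $n\geq-1$. In {\rm(a)} and {\rm(b)}, assume that $\G$ is Hausdorff.
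\begin{itemize}
\item[(a)] There is a spectral sequence $E_2^{i,j}=H^i(\G;\cH^j)\Rightarrow H^{i+j}_{q,p}(\G)$.
\item[(b)] The map $\VE$ is bijective in degrees $\leq n+\mu$. If $\mu<\infty$ and $e=n+\mu+1$, there is an exact sequence
$$0\to H^e_{q,p}(\G)\xrightarrow{\VE}H^e_{q,p}(A)\to H^{n+2}(\G,M;\cH^\mu)\to H^{e+1}_{q,p}(\G)\xrightarrow{\VE}H^{e+1}_{q,p}(A).$$
\item[(c)] The depth is a Morita invariant. If $\mu<\infty$, then $\G$ is Morita equivalent to a source $n$-acyclic Lie groupoid, Hausdorff if $\G$ is, for which $\VE$ is not surjective in degree $n+\mu+1$.
\end{itemize}
\end{theorem}

In degree one, we obtain the exact amount of connectivity that the correspondence requires.

\begin{corollary}\label{cor:morita}
Let $\G$ be source $n$-acyclic. Then $\Lie$ is bijective for all source $n$-acyclic Lie groupoids Morita equivalent to $\G$ if and only if $n+\mu\geq1$.
\end{corollary}

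\begin{proof}
All these groupoids have the same depth. If $n\geq1$, then $O_x=0$ for all $x$, and Theorem~\ref{thm:connected} applies. If $\mu\geq1$, then $\I=0$, so $\Mult(\G)\cong\IM(A)^\G$ by Theorem~\ref{thm:general}. This last space is $\IM(A)$ when $n\geq0$, by Theorem~\ref{thm:connected}(a). It is also $\IM(A)$ when $\mu\geq2$, since then $\cH^1=0$.

If $n+\mu\leq0$, take the groupoid of Theorem~\ref{thm:vanest}(c). For it, $\VE$ fails to be onto in degree $1$ or in degree $0$. In the first case $\Lie$ is not surjective. In the second, some $\Phi$ has $d\Phi=0$ and $\delta\Phi\neq0$, and $\delta\Phi$ lies in the kernel of $\Lie$.
\end{proof}

We do not have a formula for the depth in general, but it can be estimated from the rank of the anchor. Set
$$\mu_x=(p-\dim\nu_x)_++(q-\dim\g_x)_+.$$

\begin{proposition}\label{prop:depth}
If $\mu_x\geq e$ at all regular points and $\mu_x\geq e-1$ at all other points, then $\mu\geq e$.
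\end{proposition}

\begin{example}
For a bundle of abelian Lie algebras of rank $k\geq1$ over $\R^c$, $c\geq1$, we have $d=0$, and the proof of the proposition gives $\mu=(p-c)_++(q-k)_+$. So the bound is attained.

The condition at singular points is also needed. Take $(q,p)=(0,2)$ and the cotangent algebroid of $x_1\partial_1\wedge\partial_2$ on $\R^2$. Then $\mu_x=2$ at regular points. The canonical IM 2-form has $l=\mathrm{id}$, so it is not of the form \eqref{eq:dPhi} near a zero of $\rho$. Hence $\mu=1$.
\end{example}

\section{Proof of the Theorems}\label{sec:proofs}

The strategy in degree one is as follows. A multiplicative tensor with given infinitesimal components solves a linear differential equation on $\G$. We show that the germs of solutions can be multiplied, so that they form an extension of $\G$. Integration then amounts to splitting this extension. In higher degrees, the same two lemmas of Section~\ref{sec:prelim} are used through a spectral sequence.

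\subsection{The extension defined by an IM tensor}

For an IM tensor $\theta$, consider the sheaf of sets on $\G$
$$\cP_\theta=\{u\in\W_1^0:\ du=\t^*\theta-\s^*\theta\}.$$
By \eqref{eq:action}, its stalk at $g:x\to y$ is nonempty if and only if $g[\theta]_x=[\theta]_y$. By Lemma~\ref{lem:poincare}, two elements of this stalk differ by $\t^*\Phi$ for a unique $\Phi\in\I_y$. So $\cP_\theta$ is a $\t^{-1}\I$-torsor exactly when $\theta\in\IM(A)^\G$.

\begin{lemma}\label{lem:section}
A multiplicative tensor $\tau$ is a section of $\cP_\theta$ if and only if $\Lie(\tau)=\theta$.
\end{lemma}

\begin{proof}
On $\bG$ we have $\tau(b_1hb_0^{-1})=\tau(b_1)+\tau(h)-\tau(b_0)$. Differentiating in $(b_0,b_1)$ gives $d\tau=\delta\,\Lie(\tau)$. The map $\delta=\t^*-\s^*$ is injective on $W^{0,1}$ by Lemma~\ref{lem:rows}.
\end{proof}

\begin{lemma}\label{lem:product}
Let $\theta\in\IM(A)^\G$ and $(g,h)\in\G^{(2)}$. For $u\in(\cP_\theta)_g$ and $u'\in(\cP_\theta)_h$, there is a unique $uu'\in(\cP_\theta)_{gh}$ such that
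\begin{equation}\label{eq:product}
\m^*(uu')=\pr_1^*u+\pr_2^*u'
\end{equation}
as germs at $(g,h)$. This product makes $\cP_\theta$ an extension of $\G$ by $\I$.
\end{lemma}

\begin{proof}
Choose $u''\in(\cP_\theta)_{gh}$. Both $\m^*u''$ and $\pr_1^*u+\pr_2^*u'$ have differential $v_2^*\theta-v_0^*\theta$. By Lemma~\ref{lem:poincare}, there is a unique $\Phi\in\I_{\t(g)}$ with
$$\pr_1^*u+\pr_2^*u'-\m^*u''=v_2^*\Phi=\m^*\t^*\Phi.$$
So $uu'=u''+\t^*\Phi$ is the only solution of \eqref{eq:product}. An equality of germs holds on a neighborhood, so the product is continuous. Equation \eqref{eq:ext} follows from $\pr_2^*\t^*\Phi'=\pr_1^*\s^*\Phi'=v_2^*(g\Phi')$.

The two bracketings of a triple product have the same pull-back to $\G^{(3)}$, namely the sum of the pull-backs of the three factors. They therefore differ by $\t^*\Phi$ with $v_3^*\Phi=0$, and so they agree.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

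Set $\ob(\theta)=[\cP_\theta]$. Addition of tensors identifies the Baer sum of $\cP_\theta$ and $\cP_{\theta'}$ with $\cP_{\theta+\theta'}$, so $\ob$ is a homomorphism. By Lemma~\ref{lem:section}, $\cP_{\Lie(\tau)}$ has a global section, so $\Lie(\tau)\in\IM(A)^\G$. By the same lemma and \eqref{eq:product}, the splittings of $\cP_\theta$ are exactly the multiplicative tensors $\tau$ with $\Lie(\tau)=\theta$. For $\theta=0$ we have $\cP_0=\t^{-1}\I$, whose splittings form $Z^1(\G,\I)$. This proves exactness.

Now let $\G$ be proper and let $\cP$ be any extension. We will construct a map of sheaves $\Lambda:\cP\to\W_1^0$ such that
\begin{equation}\label{eq:Lambda}
\Lambda(u+\Phi)=\Lambda(u)+\t^*\Phi,\qquad\m^*\Lambda(uu')=\pr_1^*\Lambda(u)+\pr_2^*\Lambda(u').
\end{equation}
Choose sections $u_i$ of $\cP$ over an open cover of $\G$, and a subordinate partition of unity $\chi_i$. The map $\Lambda_0(u)=\sum_i\chi_i\,\t^*(u-u_i)$ has the first property. By \eqref{eq:ext}, the germ
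$$\Omega=\pr_1^*\Lambda_0(u)+\pr_2^*\Lambda_0(u')-\m^*\Lambda_0(uu')$$
does not depend on $u$ and $u'$. So it defines $\Omega\in W^{2,0}$, and associativity gives $\delta\Omega=0$.

At each point $g$, the tensor $\Lambda_0(u)$ is the pull-back by $\t$ of an element of $N_{\t(g)}$. It follows from \eqref{eq:N} that $\Omega$ is, at $(g,h)$, the pull-back by $v_2$ of an element $\Omega(g,h)\in N_{\t(g)}$. Since $v_2$ is fiberwise surjective, these elements form a smooth section of $v_2^*E$. Again by \eqref{eq:N}, the equation $\delta\Omega=0$ reads
\begin{equation}\label{eq:2cocycle}
g\,\Omega(h,k)-\Omega(gh,k)+\Omega(g,hk)=\Omega(g,h).
\end{equation}

Although the dimension of $N_x$ may jump, the averaging argument of \cite[Prop.~1]{Cr} still applies. By properness, there are a smooth left Haar system $dk$ and a smooth function $c\geq0$ on $M$ such that $\t$ is proper on the support of $c\circ\s$ and $\int_{\t^{-1}(x)}c(\s(k))\,dk=1$ for all $x$. Then
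$$F(g)=\int_{\t^{-1}(\s(g))}\Omega(g,k)\,c(\s(k))\,dk\ \in N_{\t(g)}$$
is a smooth section of $\t^*E$, which we view as an element of $W^{1,0}$. Integrating \eqref{eq:2cocycle} in $k$ gives $gF(h)-F(gh)+F(g)=\Omega(g,h)$, that is, $\delta F=\Omega$. Hence $\Lambda=\Lambda_0-F$ satisfies \eqref{eq:Lambda}.

By \eqref{eq:Lambda}, $\eta=d\Lambda(u)$ is independent of $u$, and it is an element of $W^{1,1}$ with $\delta\eta=0$. Lemma~\ref{lem:rows} gives $\theta\in W^{0,1}$ with $\delta\theta=\eta$. Since $\delta d\theta=d\eta=0$, the same lemma gives $d\theta=0$. Now $\Lambda$ maps $\cP$ into $\cP_\theta$. So $\cP_\theta$ has nonempty stalks, which means that $\theta\in\IM(A)^\G$. By \eqref{eq:Lambda}, $\Lambda:\cP\to\cP_\theta$ is an isomorphism of extensions. \qed

\subsection{Proof of Theorem \ref{thm:connected}}

We will use the following observation. Evaluating $du=\t^*\theta-\s^*\theta$ on elements $(0,a)\in\bA^{[1]}$ shows that each local section $u$ of $\cP_\theta$ is a primitive of $\overrightarrow\theta$ along the source fibers of $\bG$. By a \emph{box} we mean an open subset $U\cong V\times\R^{\mathrm{rk}A}$ of $\G$ in which $\s$ is the first projection.

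\subsubsection*{Part (a)}
If $\Lie(\tau)=0$, then $\tau$ is constant on the source fibers of $\bG$, which are connected. It vanishes on the units, so $\tau=0$. For any $\theta$, the arrows $g$ with $g[\theta]_{\s(g)}=[\theta]_{\t(g)}$ form an open subgroupoid containing the units. As $\G$ is source connected, this subgroupoid is $\G$.

\subsubsection*{Part (b)}
By Lemma~\ref{lem:poincare}, two elements of $(\cP_\theta)_g$ also differ by $\s^*\Phi$ for a unique $\Phi\in\I_{\s(g)}$. So the restriction of $\cP_\theta$ to $P_x$ is a principal covering with discrete group $\I_x$. We compute its monodromy along a loop $\gamma$.

Cut $\gamma$ into consecutive arcs $\gamma_i$, indexed cyclically, such that $\gamma_i$ lies in a box $U_i$ on which $\cP_\theta$ has a section $u_i$. Let $g_i$ be the endpoint of $\gamma_i$. Near $g_i$ we have $u_i-u_{i+1}=\s^*\Phi_i$, where $\Phi_i$ is an invariant tensor defined near $x$. The monodromy is the germ at $x$ of $\Phi=\sum_i\Phi_i$.

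For $w\in\M_x$, lift $\gamma$ to a loop in $\s^{-1}(w)$, passing through points $\tilde g_i$ over $g_i$. Since the $u_i$ are primitives of $\overrightarrow\theta$,
$$\Per_x(\theta)(\gamma)(w)=\sum_i(u_i-u_{i+1})(\tilde g_i)=\Phi(w).$$
Hence $\Per_x(\theta)(\gamma)=\Phi(x)\in N_x$. If $\tilde g:w\to w'$ lies over $g\in G_x$, the right invariance of $\overrightarrow\theta$ gives
$$\Per_x(\theta)(\gamma g^{-1})(w')=\Per_x(\theta)(\gamma)(w).$$
By \eqref{eq:N}, this says that $\Per_x(\theta)\in O_x$.

If $\theta=\Lie(\tau)$, then $\tau$ is a global primitive and all periods vanish. Conversely, suppose that the periods vanish on a dense set, and let $x$ and $\gamma$ be arbitrary. For $y$ near $x$, move the points $g_i$ into $P_y$ along local sections of $\s$, and join consecutive points inside the connected sets $U_i\cap P_y$. We obtain a loop $\gamma_y$, and the computation above gives $\Per_y(\theta)(\gamma_y)=\Phi(y)$. So $\Phi$ vanishes on a dense subset of a neighborhood of $x$, and its germ is zero. Thus $\cP_\theta$ is a trivial covering over \emph{every} source fiber.

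It remains to build a splitting. For $u\in(\cP_\theta)_{\un_x}$ we have $d\un^*u=0$, so there is a unique $e_x\in(\cP_\theta)_{\un_x}$ with $\un^*e_x=0$. Pulling back \eqref{eq:product} along $h\mapsto(\un_{\t(h)},h)$ shows that $e_x$ is a left unit. Let $\sigma$ be the section of $\cP_\theta$ which is continuous on each $P_x$ and satisfies $\sigma(\un_x)=e_x$. For fixed $h$, the maps $g\mapsto\sigma(gh)$ and $g\mapsto\sigma(g)\sigma(h)$ are continuous lifts of the right translation $P_{\t(h)}\to P_{\s(h)}$. They agree at the unit, so $\sigma(gh)=\sigma(g)\sigma(h)$.

Let $Q\subset\G$ be the set of points near which $\sigma$ is continuous. Represent $e_x$ by a section $u$ with $\un^*u=0$ on a box in which the units are $V\times\{0\}$. Then $\sigma=u$ on each fiber of this box, so $Q$ contains the units. If $g,h\in Q$ are composable, then $\sigma\circ\m$ is continuous near $(g,h)$. Since $\m$ is a submersion, $gh\in Q$. Every arrow of a source-connected groupoid is a product of elements of any given neighborhood of the units, so $Q=\G$. Thus $\sigma$ is a splitting, and $\theta$ is in the image of $\Lie$ by Theorem~\ref{thm:general}.

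\subsubsection*{Part (c)}
The first assertion follows from (a) and (b). For the converse, let $\G$ be proper with $\s$ locally trivial, and suppose that $\{x:O_x=0\}$ is not dense. Then $O_x\neq0$ at some regular point $x$. Choose $\kappa\in O_x$, a loop $\gamma$ in $P_x$ and a linear form $\ell$ on $N_x$ with $\ell(\kappa(\gamma))>0$. We will construct an IM tensor with a nonzero period along $\gamma$.

Over the regular set, the spaces $N_y$ form a smooth representation of $\G$. By de Rham's theorem, $\kappa$ is given by a closed form $\eta_x\in\Omega^1(P_x,N_x)$. Trivializing $\s$ and $N$ over a neighborhood $V$ of $x$ made of regular points, we extend it to a smooth family of closed forms $\eta_y\in\Omega^1(P_y,N_y)$, $y\in V$. The function
$$\psi(g)=g^{-1}\int_{\gamma g^{-1}}\eta_{\t(g)}\ \in N_x,\qquad g\in P_x\cap\t^{-1}(V),$$
is continuous. It equals $\kappa(\gamma)$ on $G_x$, because $\kappa$ is equivariant. Since $\t:P_x\to M$ is proper, we can shrink $V$ so that $\ell\circ\psi>0$ everywhere.

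Take a smooth function $\chi\geq0$ with compact support in $V$ and $\chi(x)>0$, and a smooth right Haar system $dg$. Writing $R$ for right translations, define
$$\bar\eta_y=\int_{P_y}\chi(\t(g))\ g^{-1}\cdot R_{g^{-1}}^*\eta_{\t(g)}\ dg\ \in\Omega^1(P_y,N_y),\qquad y\in M.$$
The map $\s$ is proper on $\t^{-1}(\mathrm{supp}\,\chi)$. So $\bar\eta$ is smooth over the regular set, and it vanishes outside a closed subset of $M$ made of regular points. It is therefore a smooth family of closed $E$-valued forms on all of $M$. By invariance of $dg$, we have $R_{k^{-1}}^*\bar\eta_{y'}=k\cdot\bar\eta_y$ for each arrow $k:y\to y'$.

For $w\in\M_y$, pull back the real 1-form $\bar\eta_y(w)$ along $\s^{-1}(w)\to P_y$. This gives a smooth, closed, tensorial 1-form along the source fibers of $\bG$, which is right invariant by \eqref{eq:N}. So it equals $\overrightarrow\theta$ for an IM tensor $\theta$, and
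$$\ell\big(\Per_x(\theta)(\gamma)\big)=\int_{P_x}\chi(\t(g))\,\ell(\psi(g))\,dg>0.$$
Thus $\overrightarrow\theta$ has no global primitive, and $\theta$ is not in the image of $\Lie$. \qed

\subsection{Proof of Proposition \ref{prop:depth}}

Work over an open set $V$ with coordinates $x^s$ and a frame $e_a$ of $A$, and write $\rho(e_a)=\sum_s\rho_a^s\partial_s$. Let $X_i^s$ and $\varphi_{a,j}$ be the fiber coordinates on $\M$. Let $\xi^a$, $\eta_i^a$, $\zeta_{s,j}$ be the frame of $\bA^*$ dual to $\widehat{e_a}$, $\mathcal B(e_a)_{(i)}$, $\mathcal B(dx^s)_{(j)}$.

Rescaling the $i$-th tangent summand by $\lambda$ multiplies $X_i^s$ and $\eta_i^a$ by $\lambda$, and it fixes the other generators. The same holds for the $j$-th cotangent summand with $\varphi_{a,j}$ and $\zeta_{s,j}$. So a tensorial cochain is a combination, with coefficients in $C^\infty(V)\otimes\wedge[\xi]$, of monomials containing exactly one factor $X_i$ or $\eta_i$ for each $i$, and exactly one factor $\varphi_j$ or $\zeta_j$ for each $j$.

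Filter $\W^\bullet(V)$ by the powers of the ideal $J$ generated by the $\xi^a$. These forms are pulled back from $A$, so $d\xi^a\in J^2$, and $df\in J$ for $f\in C^\infty(V)$. By (F1), modulo $J$ we have
$$dX_i^s\equiv\sum_a\rho_a^s\eta_i^a,\qquad d\varphi_{a,j}\equiv\sum_s\rho_a^s\zeta_{s,j},\qquad d\eta_i^a\equiv d\zeta_{s,j}\equiv0.$$
Hence the $b$-th graded piece of this finite filtration is a sum of copies of $\Gamma(V,K^{\bullet-b})$. Here $K^\bullet$ is the complex of vector bundles given by the skew-symmetric part of
$$\big(T^*M\xrightarrow{\rho^*}A^*\big)^{\otimes p}\otimes\big(A\xrightarrow{\rho}TM\big)^{\otimes q},$$
where each factor lies in degrees $0$ and $1$, and permutations act with Koszul signs. It suffices to show that $\Gamma(V,K^\bullet)$ is exact in degrees $<e$.

By the K\"unneth formula, the cohomology of the fiber at $x$ is
$$H^j(K_x)=\bigoplus_{a+b=j}\wedge^{p-a}\nu_x^*\otimes S^a\g_x^*\otimes\wedge^{q-b}\g_x\otimes S^b\nu_x,$$
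which vanishes for $j<\mu_x$. So every fiber of $K$ is exact in degrees $\leq e-2$. By induction on $j$, the map $K^{j-1}\to K^j$ has constant rank for $j\leq e-1$, and its image is then a subbundle $B^j$. A closed section of $K^j$ with $j\leq e-1$ takes values in $B^j$ at regular points, hence everywhere by continuity. So it is exact. \qed

\subsection{Proof of Theorem \ref{thm:vanest}}

Let $W$ be the total complex of $W^{\bullet,\bullet}$, with differential $\delta+(-1)^kd$ on $W^{k,j}$. By Lemma~\ref{lem:rows}, the projection onto the row $j=0$ induces an isomorphism $H^\bullet(W)\cong H^\bullet_{q,p}(\G)$.

\begin{lemma}\label{lem:VE}
Under this isomorphism, the projection of $W$ onto the column $k=0$ induces $\VE$.
\end{lemma}

\begin{proof}
Let $C^{k,j}$ be the space of normalized tensorial $j$-cochains of the groupoid $\bG^{[k]}$. Its elements are functions of functors $F:[k]\times[j]\to\bG$. By naturality, the van Est maps of the groupoids $\bG^{[k]}$ form a map of double complexes $C^{k,j}\to W^{k,j}$.

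For a normalized tensorial cochain $f$ of $\bG$ of degree $k+j$, set
$$(\nabla f)^{k,j}(F)=\sum_\sigma\mathrm{sgn}(\sigma)\,f(F\circ\sigma),$$
where $\sigma:[k+j]\to[k]\times[j]$ runs over the shuffles. This is the dual of the Eilenberg--Zilber shuffle map, so $\nabla$ is a chain map. If $F$ is degenerate in the second variable, then every string $F\circ\sigma$ contains a unit. Hence $(\nabla f)^{k,j}\in C^{k,j}$.

For $k=0$ or $j=0$ there is only one shuffle. So $\VE\circ\nabla$ is a chain map into $W$ which sends $f$ to an element with component $f$ in the row $j=0$ and component $\VE(f)$ in the column $k=0$.
\end{proof}

\subsubsection*{Parts (a) and (b)}
The sheaves $\W_k^j$ are modules over the smooth functions on the Hausdorff manifold $\G^{(k)}$, so they are acyclic. Therefore $W$ is quasi-isomorphic to the total complex of $\Gamma(\G^{(k)},\Gd^b\W_k^j)$, where $\Gd^\bullet$ is the Godement resolution. The functors $\Gamma\circ\Gd^b$ are exact. By Lemma~\ref{lem:poincare}, the sheaves $\cH^j(\W_k^\bullet)$ form the simplicial sheaf defined by the $\G$-sheaf $\cH^j$. Taking cohomology first with respect to $d$ gives the spectral sequence of (a).

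Let $W_+\subset W$ be the subcomplex $k\geq1$. The same argument gives a spectral sequence
$$H^i(\G,M;\cH^j)\Rightarrow H^{i+j}(W_+).$$
Its terms vanish for $j<\mu$ by the definition of depth, and for $i\leq n+1$ by Proposition~\ref{prop:relative}. Hence $H^i(W_+)=0$ for $i\leq n+\mu+1$, and if $\mu<\infty$,
$$H^{n+\mu+2}(W_+)\cong H^{n+2}(\G,M;\cH^\mu).$$
By Lemma~\ref{lem:VE}, the long exact sequence of the pair $W_+\subset W$ is
$$\cdots\to H^i(W_+)\to H^i_{q,p}(\G)\xrightarrow{\VE}H^i_{q,p}(A)\to H^{i+1}(W_+)\to\cdots,$$
and (b) follows.

\subsubsection*{Part (c)}
For a manifold $S$, set $\mathbb S=(\oplus^pTS)\oplus(\oplus^qT^*S)$. The tangent groupoid of $\Pair(S)$ is $\Pair(TS)$. Its cotangent groupoid is $\Pair(T^*S)$, after a change of sign in one factor. So the groupoid associated with $\G\times\Pair(S)$ as in Section~\ref{subsec:cochains} is $\bG\times\Pair(\mathbb S)$, with the diagonal action of $\Sigma$.

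When $S$ is a vector space, the homotopy operator of Lemma~\ref{lem:poincare} shows that $A$ and $A\times TS$ have the same stalks $\cH^j$ at corresponding points. Morita equivalent groupoids have isomorphic pull-backs along surjective submersions, and such a pull-back is locally a product of this kind. So the depth is a Morita invariant.

Suppose now that $\mu<\infty$. Choose an open set $U\subset M$ and a cocycle $\omega\in\W^\mu(U)$ which is not exact. Let $S=\R^{n+1}\cup\{\infty\}$ be the $(n+1)$-sphere, and set
$$X=(M\times S)\setminus\big((M\setminus U)\times\{0\}\big),\qquad\G'=(\G\times\Pair(S))|_X.$$
The groupoid $\G'$ is the pull-back of $\G$ along the surjective submersion $X\to M$, so it is Morita equivalent to $\G$. Each of its source fibers submerses onto a source fiber of $\G$, with fibers $S$ or $S\setminus\{0\}$. By Lemma~\ref{lem:acyclic}, $\G'$ is source $n$-acyclic.

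Take a smooth function $f\geq0$ on $M$ with $U=\{f>0\}$. Take also a top-degree form $\beta_0$ on $\R^{n+1}$ of integral $1$, supported in the unit ball. Let $\beta$ be the pull-back of $\beta_0$ by the map $U\times\R^{n+1}\to\R^{n+1}$, $(x,y)\mapsto y/f(x)$. It is closed and supported in $X\cap\{|y|\leq f(x)\}$. This is a closed subset of $X$ contained in $U\times\R^{n+1}$. So $\omega\wedge\beta$ extends by zero to a tensorial cocycle of degree $n+\mu+1$ on $\bA'=(\bA\times T\mathbb S)|_X$.

This cocycle is not exact. Indeed, restrict to $\bA|_U\times TS$ along the zero section of $\mathbb S$, and integrate over $S$. This operation preserves tensorial cochains, commutes with $d$ up to sign, and takes $\omega\wedge\beta$ to $\pm\omega$. (For $n=-1$ it is the evaluation at $0\in S$.)

Finally, suppose that $[\omega\wedge\beta]=\VE(\kappa)$. Let $\pi:\bG'\to\bG$ be the projection, and let $\iota:\bG\to\bG'$ be the inclusion at the zero vector over $\infty\in S$. The pair groupoid of $\mathbb S$ provides a $\Sigma$-equivariant natural isomorphism between $\iota\circ\pi$ and the identity. The resulting chain homotopy preserves tensorial cochains, so $\kappa=\pi^*\iota^*\kappa$. Since $\beta$ vanishes near $M\times\{\infty\}$, naturality gives
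$$[\omega\wedge\beta]=\VE(\pi^*\iota^*\kappa)=\pi^*\iota^*[\omega\wedge\beta]=0,$$
a contradiction. \qed

\section{Symplectic, Poisson and holomorphic groupoids}\label{sec:appl}

We first give a form of Theorem~\ref{thm:connected}(c) whose last two alternatives involve only the Lie algebroid.

\begin{corollary}\label{cor:generic}
Let $\G$ be source connected. Suppose that at each point $x$ of a dense subset of $M$ one of the following holds:
$$H_1(P_x)=0,\qquad p>\dim\nu_x,\qquad(\wedge^q\g_x)^{\g_x}=0.$$
Then multiplicative $(q,p)$-tensors on $\G$ correspond bijectively to IM $(q,p)$-tensors on $A$.
\end{corollary}

\begin{proof}
The regular points of the given subset are still dense. At such a point, each element of $\g_x$ extends to a local section of $\ker\rho$, whose flow consists of bisections covering the identity. So the identity component of $G_x$ acts trivially on $\nu_x$. It also acts trivially on $H_1(P_x)$. Therefore
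$$O_x\subset\Hom\big(H_1(P_x),\ \wedge^p\nu_x^*\otimes(\wedge^q\g_x)^{\g_x}\big)=0.\qedhere$$
\end{proof}

\begin{corollary}\label{cor:appl}
Let $\G$ be any source-connected Lie groupoid integrating $A$.
\begin{itemize}
\item[(a)] Suppose that $A=T^*M$ is the cotangent algebroid of a Poisson structure of corank at most $1$ on a dense set. Then $\G$ is a symplectic groupoid integrating this Poisson structure.
\item[(b)] Suppose that $(\wedge^2\g_x)^{\g_x}=0$ on a dense set, as happens when $\g_x$ is generically semisimple or of dimension at most $1$. Then every Lie bialgebroid $(A,A^*)$ integrates to a unique Poisson groupoid structure on $\G$.
\item[(c)] Suppose that, at each point of a dense set, $\rho$ is onto or $\g_x$ has trivial center. Then every holomorphic structure on the Lie algebroid $A$ integrates to a unique holomorphic structure on $\G$.
\end{itemize}
\end{corollary}

\begin{proof}
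Let $\widetilde\G\to\G$ be the source 1-connected cover. By \cite{LSX,MX}, the given structure integrates to a multiplicative symplectic form, Poisson bivector or complex structure $\tilde\tau$ on $\widetilde\G$. Apply Corollary~\ref{cor:generic} with $(q,p)=(0,2)$, $(2,0)$ or $(1,1)$, respectively. It gives a unique multiplicative tensor $\tau$ on $\G$ with the same infinitesimal components as $\tilde\tau$.

The covering morphism is a surjective local diffeomorphism. The pull-back of $\tau$ is multiplicative with these same components, so it equals $\tilde\tau$. Being symplectic, Poisson or complex is a local property, so it passes to $\tau$.
\end{proof}

\begin{example}
The bound on the corank in (a) cannot be raised. Take the zero Poisson structure on $\R^2$ and $\G=T^*\R^2/\mathbb Z\lambda$, where $\lambda=dx_1+x_1\,dx_2$. Translation by $\lambda$ changes the canonical symplectic form by $\pm d\lambda\neq0$. So the canonical IM 2-form does not integrate to $\G$.
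\end{example}

\appendix
\section{Sheaves on the nerve}\label{app}

All sheaves here are sheaves of real vector spaces. A $\G$-sheaf $\F$ defines a simplicial sheaf $\F_k=v_k^{-1}\F$ on the nerve, all of whose structure maps are isomorphisms. By definition, $H^\bullet(\G;\F)$ is the total cohomology of the double complex $\Gamma(\G^{(k)},\Gd^b\F_k)$, and $H^\bullet(\G,M;\F)$ is that of the subcomplex $k\geq1$. There is a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to H^i(\G,M;\F)\to H^i(\G;\F)\to H^i(M;\F)\to H^{i+1}(\G,M;\F)\to\cdots.
\end{equation}

The next lemma is a form of the acyclicity criterion of Bernstein and Lunts \cite[Sec.~1.9]{BL}. We include a proof.

\begin{lemma}\label{lem:acyclic}
Let $\pi:X\to Y$ be a submersion with $n$-acyclic fibers, and let $\F$ be a sheaf on $Y$. The cone $C(\F)$ of
$$\pi^*:\Gamma(Y,\Gd^\bullet\F)\to\Gamma(X,\Gd^\bullet\pi^{-1}\F)$$
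has no cohomology in degrees $\leq n$. Equivalently, $\pi^*$ is bijective on $H^i$ for $i\leq n$ and injective for $i=n+1$.
\end{lemma}

\begin{proof}
The functor $C$ is exact. So $C(\F)$ is quasi-isomorphic to the total complex of $C(\Gd^\bullet\F)$, and it suffices to treat the flabby sheaves $\F(V)=\prod_{y\in V}F_y$, where the $F_y$ are vector spaces.

Let $\iota:\bigsqcup_yX_y\to X$ be the natural map from the disjoint union of the fibers. Let $\underline F$ be the sheaf on this union which is constant with value $F_y$ on $X_y$. The space $X$ has a basis of product charts $V\times\R^e$. The preimage of such a chart is a disjoint union of copies of $\R^e$. On it, $\underline F$ has sections $\F(V)$ and no higher cohomology. Hence $\iota_*\underline F=\pi^{-1}\F$ and the higher direct images vanish. It follows that
$$H^i(X;\pi^{-1}\F)=\prod_yH^i(X_y;F_y).$$
So $H^i(C(\F))$ is the product of the reduced cohomology groups of the fibers, which vanish for $i\leq n$.
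\end{proof}

\begin{proposition}\label{prop:relative}
If $\G$ is source $n$-acyclic, then $H^i(\G,M;\F)=0$ for $i\leq n+1$ and every $\G$-sheaf $\F$.
\end{proposition}

\begin{proof}
Let $Y_k=\G^{(k+1)}$ be the space of strings $x_0\to\cdots\to x_k\to y$, with simplicial operators acting on the vertices $x_i$. Let $\pi:Y_k\to\G^{(k)}$ forget $y$, and let $\varepsilon:Y_k\to M$ be the vertex $y$. All these maps are simplicial operators of the nerve. So there are compatible isomorphisms $\pi^{-1}\F_k\cong\F_{k+1}\cong\varepsilon^{-1}\F$.

The fibers of $\pi$ are source fibers of $\G$. Applying Lemma~\ref{lem:acyclic} for each $k$, we see that
$$\pi^*:H^i(\G;\F)\to H^i(Y_\bullet;\varepsilon^{-1}\F)$$
is bijective for $i\leq n$ and injective for $i=n+1$.

Appending the unit at $y$ is an extra degeneracy of the augmented simplicial space $\varepsilon:Y_\bullet\to M$. Hence $\varepsilon^*:H^i(M;\F)\to H^i(Y_\bullet;\varepsilon^{-1}\F)$ is bijective. Its inverse is the restriction along $\un:M\to Y_0$. Since $\pi\circ\un=\mathrm{id}$, the composite $(\varepsilon^*)^{-1}\pi^*$ is the restriction map in \eqref{eq:les}. This map is thus bijective for $i\leq n$ and injective for $i=n+1$, and the result follows from \eqref{eq:les}.
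\end{proof}

\end{document}
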